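# A short proof of the strong converse for channel resolvability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe and Hayashi proved that the resolvability rate of an i.i.d. output of a discrete memoryless channel is the least mutual information among inputs producing that output, for every error $0<\varepsilon<1$. We prove the converse from two scalar inequalities and one derivative. The proof uses no types, typical sets, hypothesis tests or limit theorems, and it gives an exponential bound at every blocklength. We also give short proofs of their two second-order theorems, and close the gap between their upper and lower bounds for the worst input.

## 1. Statements

Let $W$ be a channel between finite alphabets $\mathcal X$ and $\mathcal Y$. Logarithms are natural. For words of length $n$, write $W_x(y)=\prod_j W_{x_j}(y_j)$. For an input law $\mu$, write $W_\mu=\sum_x\mu(x)W_x$. The variational distance is
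$$\|P-P'\|=\tfrac12\sum_y|P(y)-P'(y)|=1-\sum_y\min\{P(y),P'(y)\}.$$

A *code* of size $M$ is a list $\mathcal C=(x_1,\dots,x_M)$ of words in $\mathcal X^n$, with repetitions allowed as usual. Its output is $W_{\mathcal C}=\frac1M\sum_iW_{x_i}$. Fix $0<\varepsilon<1$, and let $M_\varepsilon(\mu)$ be the least size of a code with $\|W_{\mathcal C}-W_\mu\|\le\varepsilon$.

For a law $q$ on $\mathcal X$, let $(A,B)$ have law $q(a)W_a(b)$ and let $\iota=\log\frac{W_A(B)}{W_q(B)}$. Define
$$I(q)=\mathbb E\,\iota,\qquad U(q)=\operatorname{Var}\iota,\qquad V(q)=\mathbb E\operatorname{Var}(\iota\mid A).$$
Fix a law $p$ on $\mathcal X$, and put
$$Q=W_p,\qquad M_n=M_\varepsilon(p^n),\qquad S=\min\{I(q):W_q=Q\}.$$

The main theorem is [1, Theorem 1], which we prove in exponential form.

**Theorem 1.** *For every $W$, $p$ and $0<\varepsilon<1$,*
$$\lim_{n\to\infty}\tfrac1n\log M_n=S.$$
*Moreover, for each $R<S$ there is $c>0$ such that, for every $n$, every code of size at most $e^{nR}$ satisfies $\|W_{\mathcal C}-Q^n\|\ge1-e^{-cn}$.*

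For the second-order results, define $z$ by $\Pr\{\mathcal N(0,1)>z\}=\varepsilon$. Let $\mathcal V=\{q:W_q=Q,\ I(q)=S\}$ and $C=\max_qI(q)$.

**Theorem 2.** *We have*
$$\limsup_{n\to\infty}\frac{\log M_n-nS}{\sqrt n}\le\min_{q\in\mathcal V}z\sqrt{U(q)}.$$
*If $D(W_a\|Q)=S$ for all $a\in\mathcal X$, then $U=V$ on $\mathcal V$, the limit exists, and equality holds.*

**Theorem 3.** *Let $M_n^*=\sup_\mu M_\varepsilon(\mu)$, the supremum being over all laws on $\mathcal X^n$. For every $W$,*
$$\lim_{n\to\infty}\frac{\log M_n^*-nC}{\sqrt n}=\max_{q:\,I(q)=C}z\sqrt{V(q)}.$$

## 2. Previous work and what is new

Achievability in Theorem 1 is the soft-covering lemma of Wyner [2] and Han and Verdú [3]. The difficulty is the converse, for which I know the following proofs.

- Watanabe and Hayashi [1] divide the codewords into good and bad ones by type. They truncate $Q^n$ to its typical set and show that the conditionally typical sets of bad words miss it. They treat good words with a likelihood-ratio test, a perturbation bound for a linear program, and Chebyshev's inequality.
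- Liu, Cuff and Verdú [4] prove a converse for the more general $E_\gamma$ distance, also using conditionally typical sets.
- Yagi [5] obtains the theorem by specializing general information-spectrum formulas.
- Hayashi, Cheng and Gao [6] extend the good/bad argument to classical-quantum channels, with exponential convergence.
- He, Pradhan and Winter [7] determine the exact strong converse exponent, using hypothesis testing and the method of types.

This paper makes three contributions.

1. **A simpler proof of Theorem 1** (Section 3). We bound the overlap of the two distributions directly and integrate out one letter at a time. No distinguishing set is constructed, and the codewords are never classified. The approach is modelled on Arimoto's converse for channel coding [8]. The single-letter quantity that appears, and its additivity, are in [7]. What is new is the direct route to the converse.
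2. **A simpler proof of Theorem 2** (Section 4). This is [1, Theorem 2] without its positive-variance assumptions. Selecting one codeword replaces Lemmas 2–5 of [1].
3. **The exact limit in Theorem 3** (Section 5). Theorem 3 of [1] bounds the upper limit by the maximum above, and the lower limit by the corresponding minimum, under a full-support condition and positive variance. Closing this gap is posed as a problem in [1], and I know of no earlier solution.

The fixed-input second-order rate without the hypothesis of Theorem 2, also left open in [1], is not addressed here. No result of [1] is used.

## 3. Proof of Theorem 1

### 3.1 The converse

Let $B,B_1,\dots,B_n$ be independent with law $Q$. Put
$$L_a(b)=\frac{W_a(b)}{Q(b)}\quad(Q(b)>0),\qquad L_x=\prod_{j=1}^nL_{x_j}(B_j).$$
For $0<s<1$, let
$$\kappa_s=\max_q\ \mathbb E\Big(\sum_aq(a)L_a(B)^{1-s}\Big)^{1/2},$$
where the maximum is over all laws on $\mathcal X$.

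**Step 1. Every code of size $M$ satisfies**
$$1-\|W_{\mathcal C}-Q^n\|\le M^{s/2}\kappa_s^{\,n}.\tag{1}$$

By scaling, the definition of $\kappa_s$ says that for any letters $a_i$ and any weights $c_i\ge0$,
$$\mathbb E\Big(\sum_ic_iL_{a_i}(B)^{1-s}\Big)^{1/2}\le\kappa_s\Big(\sum_ic_i\Big)^{1/2}.\tag{2}$$
Since $\min\{1,u\}\le u^{(1-s)/2}$ and $(\sum_iu_i)^{1-s}\le\sum_iu_i^{1-s}$ for nonnegative numbers,
$$
\begin{aligned}
1-\|W_{\mathcal C}-Q^n\|
&=\mathbb E\min\Big\{1,\frac1M\sum_iL_{x_i}\Big\}\\
&\le M^{-(1-s)/2}\ \mathbb E\Big(\sum_iL_{x_i}^{1-s}\Big)^{1/2}\\
&\le M^{-(1-s)/2}\,\kappa_s^{\,n}\,M^{1/2}.
\end{aligned}
$$
The last line applies (2) to $B_n,B_{n-1},\dots,B_1$ in turn. Each time, $c_i$ is the product of the factors of $L_{x_i}^{1-s}$ at earlier positions, which are held fixed. This proves (1).

**Step 2. If $R<S$, then $e^{sR/2}\kappa_s<1$ for some $s\in(0,1)$.**

We have $e^{sR/2}\kappa_s=\max_qg(q,s)$, where
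$$g(q,s)=\mathbb E\Big(\sum_aq(a)L_a(B)\,e^{s(R-\log L_a(B))}\Big)^{1/2}$$
and terms with $L_a(B)=0$ are omitted. The function $g$ is continuous. It is convex in $s$, because the integrand is the Euclidean norm of a vector of nonnegative convex functions of $s$. There are two cases.

- If $W_q\ne Q$, then $g(q,0)=\sum_b\sqrt{Q(b)W_q(b)}<1$ by Cauchy–Schwarz.
- If $W_q=Q$, then $\sum_aq(a)L_a(B)=1$. Hence $g(q,0)=1$ and $\partial_sg(q,0)=\frac12(R-I(q))<0$.

In both cases $g(q,s)<1$ for small $s>0$. So the open sets $\{q:g(q,s)<1\}$, for $0<s<1$, cover the simplex. They grow as $s$ decreases, by convexity and $g(q,0)\le1$. By compactness, one of them is the whole simplex. This proves Step 2.

Take this $s$ and define $c>0$ by $e^{-c}=e^{sR/2}\kappa_s$. For $M\le e^{nR}$, the right side of (1) is at most $e^{-cn}$. This is the exponential statement of the theorem, and it implies $\liminf\frac1n\log M_n\ge S$. ∎

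### 3.2 Achievability

This part is standard [9, Theorem 2]; see also [10]. We include the proof for completeness.

**Lemma 4.** *Let $X\sim\mu$ on $\mathcal X^n$, let $Y$ be the channel output, and let $P=W_\mu$. For every $t>0$, some code of size $M=\lceil nt\rceil$ satisfies*
$$\|W_{\mathcal C}-P\|\le\Pr\{W_X(Y)>tP(Y)\}+\frac1{2\sqrt n}.$$

*Proof.* Draw $X_1,\dots,X_M$ independently from $\mu$. Split $W_x=W_x'+W_x''$, where $W_x'(y)=W_x(y)\mathbf 1\{W_x(y)\le tP(y)\}$. For each $y$:

- The average $\frac1M\sum_iW'_{X_i}(y)$ has variance at most $tP(y)^2/M$, so its mean absolute deviation is at most $P(y)/\sqrt n$.
- The average $\frac1M\sum_iW''_{X_i}(y)$ is nonnegative, so its mean absolute deviation is at most $2\,\mathbb EW''_X(y)$.

The two means add up to $P(y)$. Summing over $y$ and halving gives the stated bound for $\mathbb E\|W_{\mathcal C}-P\|$, hence for some code. ∎

Apply the lemma with $\mu=q^n$ for some $q\in\mathcal V$, so that $P=Q^n$, and with $t=e^{nR}$ for any $R>S$. The bound tends to zero by the law of large numbers. Thus $\limsup\frac1n\log M_n\le S$, and Theorem 1 is proved. ∎

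**Remark.** Step 1 works unchanged with any power $\beta\in(0,1]$ in place of $1/2$. With $\alpha=1-s$, it gives
$$1-\|W_{\mathcal C}-Q^n\|\le M^{\beta(1-\alpha)}\Big[\max_q\sum_bQ(b)^{1-\alpha\beta}\Big(\sum_aq(a)W_a(b)^\alpha\Big)^\beta\Big]^n.$$
Optimizing over $\alpha$ and $\beta$ gives the exponent that He, Pradhan and Winter [7] prove to be exact. So the same three lines prove the converse half of their theorem, with no polynomial prefactor.

## 4. Proof of Theorem 2

### 4.1 The central limit theorem

Write $\hat x$ for the empirical distribution of a word $x$. Let $G$ be a law on $\mathcal Y$ with $D(W_a\|G)<\infty$ for all $a$, and put $d_G(q)=\sum_aq(a)D(W_a\|G)$. Suppose that $x=x^{(n)}\in\mathcal X^n$, that $\hat x\to q$ (possibly along a subsequence), and that $Y\sim W_x$. Then
$$\frac1{\sqrt n}\Big(\log\frac{W_x(Y)}{G^n(Y)}-n\,d_G(\hat x)\Big)\ \Rightarrow\ \mathcal N\Big(0,\ \sum_aq(a)\operatorname{Var}_{W_a}\log\frac{W_a}{G}\Big).\tag{3}$$
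This is the central limit theorem for uniformly bounded independent summands, or Chebyshev's inequality if the limiting variance is zero. When $G=W_q$, the limiting variance is $V(q)$.

If $Z_n\Rightarrow\mathcal N(0,v)$ with $v\ge0$, the definition of $z$ gives
$$\lim\Pr\{Z_n>r\}<\varepsilon\ \text{ for }r>z\sqrt v,\qquad\lim\Pr\{Z_n>r\}>\varepsilon\ \text{ for }r<z\sqrt v.\tag{4}$$

### 4.2 The upper bound

Take $q\in\mathcal V$ and $r>z\sqrt{U(q)}$. Apply Lemma 4 with $\mu=q^n$ and $t=e^{nS+r\sqrt n}$. By the i.i.d. central limit theorem and (4), the error is below $\varepsilon$ for large $n$. Also $t\ge1$ for large $n$, since $S=0$ forces $U(q)=0$ and hence $r>0$. Therefore $\log M_n\le nS+r\sqrt n+O(\log n)$, as required.

### 4.3 The lower bound

**Lemma 5.** *There are words $x=x^{(n)}\in\mathcal X^n$ such that $W_{\hat x}\to Q$ and*
$$W_x\{y:W_x(y)\le nM_nQ^n(y)\}\ge1-\varepsilon-2/\sqrt n.$$

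*Proof.* Let $|\cdot|$ be the Euclidean norm. A random word $Y$ with independent letters has $\mathbb E|\hat Y-\mathbb E\hat Y|^2\le1/n$, so
$$\Pr\{|\hat Y-\mathbb E\hat Y|>n^{-1/4}\}\le1/\sqrt n.\tag{5}$$
Take a code $\mathcal C$ of size $M_n$ with $\|W_{\mathcal C}-Q^n\|\le\varepsilon$, and let
$$E=\{y:\ W_{\mathcal C}(y)\le nQ^n(y),\ \ |\hat y-Q|\le n^{-1/4}\}.$$
Markov's inequality and (5) give $Q^n(E)\ge1-2/\sqrt n$. Hence $W_{\mathcal C}(E)\ge1-\varepsilon-2/\sqrt n$, and some codeword $x$ has $W_x(E)\ge1-\varepsilon-2/\sqrt n$.

On $E$ we have $W_x\le M_nW_{\mathcal C}\le nM_nQ^n$, which gives the stated inequality. For large $n$ we have $W_x(E)>1/\sqrt n$, so by (5) some $y\in E$ satisfies $|\hat y-W_{\hat x}|\le n^{-1/4}$. Thus $|W_{\hat x}-Q|\le2n^{-1/4}$. ∎

Now assume that $D(W_a\|Q)=S$ for all $a$. Then $d_Q\equiv S$. Every $q$ with $W_q=Q$ has $\mathbb E(\iota\mid A)=S$, so it lies in $\mathcal V$ and satisfies $U(q)=V(q)$.

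Pass to a subsequence along which $(\log M_n-nS)/\sqrt n$ tends to its lower limit $\ell$ and the words of Lemma 5 satisfy $\hat x\to q$. Then $W_q=Q$. For any $r>\ell$, Lemma 5 shows that along this subsequence
$$W_x\Big\{y:\log\frac{W_x(y)}{Q^n(y)}>nS+r\sqrt n\Big\}\le\varepsilon+o(1).$$
By (3) and (4), $r\ge z\sqrt{V(q)}$. Hence $\ell\ge z\sqrt{V(q)}=z\sqrt{U(q)}$ with $q\in\mathcal V$, which matches the upper bound. ∎

## 5. Proof of Theorem 3

We use two textbook facts.

- **Capacity conditions** [11, Section 4.5]. All $q$ with $I(q)=C$ have the same output $Q_*$. Moreover, $D(W_a\|Q_*)\le C$ for all $a$, with equality on the support of each such $q$. In particular, $U(q)=V(q)$ for these $q$.
- **McDiarmid's inequality** [12]. Suppose that $F$ is a function of $N$ independent variables, and that changing one variable changes $F$ by at most $1/N$. Then $\Pr\{F\le\mathbb EF-\eta\}\le e^{-2\eta^2N}$ for $\eta>0$.

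If $C=0$, all rows of $W$ coincide, so $M_n^*=1$ and $V\equiv0$. Assume therefore that $C>0$. For a real number $r$, put $t=e^{nC+r\sqrt n}$.

### 5.1 The lower bound

As in Han and Verdú [3], we count small codes. The use of concentration for the error of a random code is as in [4].

Take $q$ with $I(q)=C$, and $r<z\sqrt{V(q)}$. Draw $N=\lfloor t/n\rfloor$ words $X_i$ independently from $q^n$. Define the random target output $T=\frac1N\sum_iW_{X_i}$ and the random set
$$H=\{y:W_{X_i}(y)>tQ_*^n(y)\text{ for some }i\}.$$
Let $X\sim q^n$ have channel output $Y$. By the i.i.d. central limit theorem and (4), there is $\eta>0$ such that, for large $n$,
$$\mathbb E\,T(H)\ge\Pr\{W_X(Y)>tQ_*^n(Y)\}\ge\varepsilon+2\eta.$$
Since $\mathbb EW_{X_i}(y)=Q_*^n(y)$, Markov's inequality gives $\Pr\{y\in H\}\le N/t\le1/n$ for each $y$. So for large $n$, every fixed law $P$ on $\mathcal Y^n$ satisfies
$$\mathbb E\|T-P\|\ge\mathbb E\,[T(H)-P(H)]\ge\varepsilon+\eta.$$
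McDiarmid's inequality now gives $\Pr\{\|T-P\|\le\varepsilon\}\le e^{-2\eta^2N}$.

There are at most $N|\mathcal X|^{N/n}=e^{o(N)}$ codes of size at most $N/n^2$. By the union bound, some realization of $T$ is at distance greater than $\varepsilon$ from the outputs of all of them. Hence $M_n^*>N/n^2$ for large $n$, and
$$\log M_n^*\ge nC+r\sqrt n-O(\log n).$$

### 5.2 The upper bound

We change the reference measure as in [1], but use a mixture of product laws, an idea from [13]. The mixture handles words whose empirical distribution is far from capacity-achieving.

Take $r>\max_{I(q)=C}z\sqrt{V(q)}$. Let $Q_1=Q_*$, let $Q_2,Q_3,\dots$ enumerate the strictly positive rational laws on $\mathcal Y$, and put
$$\bar Q=\sum_{k\ge1}2^{-k}Q_k^n,\qquad\delta_n=\max_xW_x\{y:W_x(y)>t\bar Q(y)\}.$$
Let $\mu$ be any input law, with output $P$. If $W_x(y)>ntP(y)$, then either $W_x(y)>t\bar Q(y)$ or $\bar Q(y)>nP(y)$. The latter event has $P$-probability at most $1/n$. Lemma 4, with threshold $nt$, therefore gives a code of size $\lceil n^2t\rceil$ and error at most $\delta_n+1/n+1/(2\sqrt n)$. It remains to show that $\limsup\delta_n<\varepsilon$.

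Pass to a subsequence along which $\delta_n$ tends to its upper limit and the maximizing words satisfy $\hat x\to q$. For every $k$,
$$\delta_n\le W_x\Big\{y:\log\frac{W_x(y)}{Q_k^n(y)}>nC+r\sqrt n-k\log2\Big\}.$$

- If $I(q)=C$, take $k=1$. Since $d_{Q_*}(\hat x)\le C$, (3) and (4) give $\lim\delta_n<\varepsilon$.
- If $I(q)<C$, choose $k$ with $d_{Q_k}(q)=I(q)+D(W_q\|Q_k)<C$. Then (3) gives $\delta_n\to0$.

Thus $\log M_n^*\le nC+r\sqrt n+O(\log n)$, which completes the proof. ∎
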